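\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Sem}{\mathrm{Sem}}
\newcommand{\sVec}{\mathrm{sVec}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short classification of rank 4 premodular categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bruillard's classification of premodular categories of
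rank 4, including the modular ones. The proof uses no computer calculation, no
unitarity hypothesis, and no earlier classification of categories by rank.
\end{abstract}

\maketitle

\section{Introduction}

Premodular categories range from the representation categories of finite
groups, whose $S$-matrices have rank one, to the modular categories, whose
$S$-matrices are invertible. Listing those of a given rank extends the classical
problem of listing the finite groups with a given number of conjugacy classes.
Ostrik solved it in ranks 2 and 3 \cite{O2,O3}, and Bruillard in rank 4
\cite[Theorem 4.11]{B}.

The proof in \cite{B} rests on several other classifications. Its modular part
takes over the case analysis of Rowell, Stong and Wang \cite{RSW}, uses
\cite{HR}, and treats the remaining Galois group by computer search. Its
non-modular part uses the classifications of premodular categories of rank 3 and
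of modular categories of rank 5 \cite{BNRW}, a new formula for Frobenius--Schur
indicators, and computer algebra. Later work has gone further in scope. Ng,
Rowell and Wen classify modular data of small rank with GAP \cite{NRW}, and Dong
and Schopieray catalogue premodular categories of small rank up to braided
equivalence \cite{DS}. Dong, Palcoux and Plessis determine the fusion rings of
all pivotal fusion categories of rank 4, by way of a census of 8977 rings
\cite{DPP}.

Here we prove Bruillard's theorem by hand from the general theory. In the modular
case we look only at the size of the Galois orbit of the unit object. If this
size is even, one Galois involution produces a simple object with
\[
  X^2=1+X,
\]
and the category factors. If it is 3, the problem reduces to asking when $4N^2-3$
is a square. In the non-modular case, the rank 5 classification is replaced by the
remark that autoequivalences commute with the Galois action, and the indicator
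formula is replaced by the trace of one braiding.

Section 2 states the general results that we quote. Section 3 treats Galois
involutions, and Section 4 gives the classification, which is collected in Theorem
\ref{main}. The statement in \cite{B} needs two small corrections, explained in
Remark \ref{corrections}.

\section{Preliminaries}

A premodular category $\C$ is a braided spherical fusion category over
$\mathbb{C}$. Facts given without a reference can be found in \cite{BK,EGNO}. We
write sums and products of objects in the Grothendieck ring. Divisibility always
refers to the ring of all algebraic integers, and $\tau=\frac{1+\sqrt5}{2}$.

\subsection{Dimensions and twists}
Let $X_0=1,X_1,\dots,X_{r-1}$ be the simple objects. Their dimensions $d_j$ are
nonzero real algebraic integers, their twists $\theta_j$ are roots of unity, and
both are invariant under duality. Define $D>0$ by $D^2=\sum_j d_j^2$. Then
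$D^2/\FPdim(\C)$ is an algebraic integer \cite[Proposition 8.22]{ENO}. The
$S$-matrix is symmetric, has $S_{0j}=d_j$, and satisfies
\begin{equation}\label{balancing}
  \theta_j\theta_kS_{jk}=\sum_l N_{j^*k}^l\,d_l\theta_l .
\end{equation}
Each $\varphi_j\colon X_k\mapsto S_{jk}/d_j$ is a character of the Grothendieck
ring, so its values are algebraic integers. We also view $\varphi_j$ as a row
vector.

\subsection{The M\"uger center and modularization}\label{center}
The M\"uger center $\C'$ consists of the objects whose double braiding with every
object is trivial. We have $X_j\in\C'$ if and only if $\varphi_j=\varphi_0$, and
$\C$ is modular if and only if $\C'$ is trivial \cite{Br,M}. We call $\C$
\emph{properly premodular} if it is neither symmetric nor modular. A modular
subcategory of a modular category is a Deligne factor, and the other factor is
modular \cite[Theorem 4.2]{M}.

By Deligne's theorem \cite{De}, a symmetric fusion category has the fusion rules
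of $\Rep(G)$ for a finite group $G$. It is equivalent to $\Rep(G)$ if its
dimensions are positive and its twists are trivial. If $\C'\simeq\Rep(G)$ in this
sense, then $\C$ has a \emph{modularization} \cite{Br}, \cite[Section 4]{DGNO}.
This is a modular category $\D$, with an action of $G$ by ribbon autoequivalences
and a ribbon tensor functor $F\colon\C\to\D$. For simple $X$, the object $F(X)$
is a multiple of the sum of a $G$-orbit of simple objects, and every orbit
occurs. The functor $F$ sends $\C'$ to multiples of the unit, and
\begin{equation}\label{hom}
  \Hom(F(X),F(Y))\cong\Hom(X,A\otimes Y),
\end{equation}
where $A\in\C'$ is the regular representation.

\subsection{Algebraic identities in the modular case}
Let $\C$ be modular. Then the $\varphi_j$ are all the characters of the
Grothendieck ring. They are pairwise orthogonal, with squared lengths
\[
  f_j=D^2/d_j^2 .
\]
In particular $d_j$ divides $D$. The multiplicity of $1$ in an object $V$ is
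$\sum_j\varphi_j(V)/f_j$. Since $\FPdim$ is one of the $\varphi_j$, the number
$\FPdim(\C)$ is one of the $f_j$. Hence \emph{$\C$ is pointed if every $d_j$ is
$\pm1$}.

Choose a cube root $\gamma$ of the root of unity $D^{-1}\sum_jd_j^2\theta_j$, and
put $t_j=\theta_j/\gamma$. The modular relation between $S$ and the twists reads
\begin{equation}\tag{$E_{jk}$}
  \sum_l S_{jl}S_{kl}\,t_l=\frac{D\,S_{jk}}{t_jt_k}.
\end{equation}

\subsection{The Galois action}
Let $\C$ still be modular. The entries of $S$ lie in $\Q(t_0,\dots,t_{r-1})$
\cite{NS}. Each $\sigma\in\Gal(\Q^{ab}/\Q)$ permutes the labels by the rule
$\sigma\circ\varphi_j=\varphi_{\hs(j)}$, and
\begin{align}
  S_{\hs(j),k}&=\pm S_{j,\hs(k)},\label{galS}\\
  t_{\hs(j)}&=\sigma^2(t_j).\label{galT}
\end{align}
These identities come from \cite{CG} and \cite[Theorem II]{DLN}; see
\cite[Section 2]{BNRW} for a summary. The permutations $\hs$ form an abelian group
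$\Gamma$. We write $O$ for the orbit of $0$. Its size is the degree of the field
$K=\Q(d_0,\dots,d_{r-1})$.

\subsection{The examples}\label{examples}
The category $\C(\fsl_3,6)_{ad}$ has the fusion rules of $\Rep(\mathfrak{A}_4)$,
and $\C(\fso_5,10)_{ad}$ has those of $\Rep(D_{10})$, where $D_{10}$ is dihedral
of order 10. The category $\C(\fsl_2,8)_{ad}$ has simple objects $1,g,X,gX$, with
$g^2=1$ and $X^2=1+X+gX$. A pointed modular category of rank 2 is the semion
category $\Sem$ or its complex conjugate, with one of two spherical structures.

The modular category $\Fib=\C(\fsl_2,5)_{ad}$ has fusion rule $X^2=1+X$. It has
four Galois conjugates: $\Fib$ and $\Fib^{rev}$, where $d_X=\tau$, and two where
$d_X=\bar\tau=-1/\tau$. The modular category $\C(\fsl_2,9)_{ad}$ has rank 4, and
its field $K=\Q(\cos\frac{\pi}{9})$ is cubic.

Our arguments determine fusion rules. To name the categories afterwards, we use
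that \emph{for $\ell=5,9$, a modular category $\C$ with the fusion rules of
$\C(\fsl_2,\ell)_{ad}$ is one of its Galois conjugates}. Indeed, by Fr\"ohlich
and Kerler \cite[Proposition 8.2.6]{FK} (see also \cite{EM}), a modular category
with the fusion rules of $\C(\fsl_2,\ell)$ is braided equivalent to a Galois
conjugate of $\C(\fsl_2,\ell)$. Apply this to $\C\boxtimes\Sem$ and pass to the
adjoint subcategory, which has only one spherical structure.

We also need the rank 2 case. It is well known \cite{O2}, and we include the
argument.

\begin{proposition}\label{rank2}
Let $X$ be a simple object of a premodular category with $X^2=1+nX$ and $n\ne0$.
Then $n=1$, and $X$ generates a Galois conjugate of $\Fib$.
\end{proposition}
\begin{proof}
The number $\FPdim(X)$ is irrational, so the rank 2 category generated by $X$ is
not symmetric. Hence it is modular, and orthogonality gives $S_{XX}=-1$. Now
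\eqref{balancing} becomes $\theta_X+\theta_X^{-1}=-nd_X$. Since $d_X$ is conjugate
to $\FPdim(X)>1$, we get $n<2$.
\end{proof}

\section{Galois involutions}

In this section $\C$ is modular of rank 4 and $|O|$ is even. If $|O|=4$, the
abelian group $\Gamma$ acts regularly. If $O=\{0,1\}$, then
$\Gamma\subseteq\langle(0\,1),(2\,3)\rangle$. In both cases $|\Gamma|$ divides 4,
and $\Gamma$ contains an involution $\hs$ that moves $0$. Label the simple objects
so that $\hs(0)=1$, and put
\[
  (d_0,d_1,d_2,d_3)=(1,d,a,b),\qquad c_k=d_k\,\sigma(d_k)=d_kS_{1k}/d .
\]
By \eqref{galS} we have $S_{1k}=\pm d_{\hs(k)}$. In particular $c_0=1$ and
$c_1=S_{11}=\pm1$. Orthogonality of the first two rows and $(E_{01})$ give
\begin{equation}\label{c}
  \sum_k c_k=0,\qquad D=t_0t_1\sum_kc_kt_k .
\end{equation}

We first show that row 1 has one of two shapes. Both occur in \cite{RSW}, which is
also the source of the idea of bounding $D$ by means of $(E_{jk})$. The first
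steps for a transposition parallel \cite[Section 3.1]{BNRW}.

\begin{proposition}\label{shapes}
After possibly exchanging the labels $2$ and $3$, one of the following holds.
\begin{enumerate}
\item[(A)] $(c_0,c_1,c_2,c_3)=(1,1,-1,-1)$ and $d=\pm ab$.
\item[(B)] $\hs=(0\,1)(2\,3)$ and row $1$ of $S$ is $(d,-1,b,-a)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Case 1:} $\hs=(0\,1)(2\,3)$. Here $|c_2|=|c_3|=|ab/d|$. So $\sum c_k=0$
gives (A) if $c_1=1$, and (B) if $c_1=-1$.

\textbf{Case 2:} $\hs=(0\,1)$. Since $\Gamma$ is abelian, $O=\{0,1\}$. Thus $c_k$
is the norm of $d_k$ from $K$, a nonzero rational integer. From
$\sigma(a)=\pm a/d$ we get $a=\sigma^2(a)=a/c_1$, so $c_1=1$. Hence the integers
$c_2=\pm a^2/d$ and $c_3=\pm b^2/d$ have sum $-2$. If both are $-1$, then (A)
holds.

Otherwise $c_2c_3<0$ and $a^2\ne b^2$. By \eqref{galS}, $(2\,3)\notin\Gamma$, so
$\varphi_2$ and $\varphi_3$ take values in $\Z$. The number $a/b$ is irrational,
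because its norm $c_2/c_3$ is negative. Therefore
$S_{23}=a\varphi_2(X_3)=b\varphi_3(X_2)$ is zero. Orthogonality of rows 2 and 3
gives $S_{12}S_{13}=-ab$, and then $(E_{23})$ gives $t_0=t_1$.

For $j=2,3$ put $x=\varphi_j(X_j)\in\Z$. Then $f_j=2+x^2$, and $(E_{jj})$ reads
\[
  2t_0+x^2t_j=\pm x\sqrt{2+x^2}\;t_j^{-2}.
\]
Taking squared absolute values gives $x^2(1-\theta_j-\theta_j^{-1})=2$, so
$x^2=1$. Thus $f_2=f_3=3$, which contradicts $a^2\neq b^2$.
\end{proof}

In each case we now find a simple object $X$ on which the characters take only two
values, $z$ and $-1/z$, with $z\neq\pm1$. Characters separate the elements of the
Grothendieck ring, so this means that $X^2=1+nX$ with $n=z-1/z\neq0$.

\begin{proposition}\label{caseA}
In case \textup{(A)}, $X_2^2=1+nX_2$ with $n\ne0$.
\end{proposition}
\begin{proof}
Put $a'=\sigma(a)=-1/a$ and $b'=\sigma(b)=-1/b$. Then $a\neq\pm1$, so
$n=a+a'\ne0$. Write $d=\epsilon ab$ and $v(x,y)=(1,\epsilon xy,x,y)$. Since
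$v(x,y)\cdot v(z,w)=(1+xz)(1+yw)$, the vectors
\[
  \varphi_0=v(a,b),\quad \varphi_1=v(a',b'),\quad u=v(a',b),\quad u'=v(a,b')
\]
form an orthogonal basis. As $\varphi_2(1)=1$, we have
$\varphi_2=\lambda u+(1-\lambda)u'$ for some $\lambda\in\mathbb{C}$. If
$\lambda\in\{0,1\}$, then $\{\varphi_2,\varphi_3\}=\{u,u'\}$. Every character then
sends $X_2$ to $a$ or $a'$, as required.

Suppose $\lambda\notin\{0,1\}$. The value $\varphi_2(X_1)=S_{12}/a=-\epsilon b/a$
equals the corresponding entry of $u$. It must therefore also equal that of $u'$,
which is $-\epsilon a/b$. So $a^2=b^2$ and $D=1+a^2$, and the vectors
$u,u',\varphi_2$ all have length $D/|a|$. Hence $|\lambda|^2+|1-\lambda|^2=1$, and
$\lambda$ is not real. It follows that $\varphi_3=\overline{\varphi_2}$, and
orthogonality of these two characters gives $\lambda=(1\pm i)/2$.

Complex conjugation acts as $(2\,3)$, so $O=\{0,1\}$ and $n\in\Z$. By \eqref{c},
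$1+a^2$ is a sum of four roots of unity, so $a^2\le3$ and $a'^2\le3$. This forces
$n=\pm1$. But then $|\varphi_2(X_2)|^2=(a^2+a'^2)/2=3/2$, which is not an
algebraic integer.
\end{proof}

\begin{proposition}\label{caseB}
In case \textup{(B)}, $X_1^2=1+nX_1$ with $n\ne0$.
\end{proposition}
\begin{proof}
Here $\sigma$ sends $d,a,b$ to $-1/d,\ b/d,\ -a/d$. So $d\ne\pm1$, and
$m=c_2=ab/d$ is fixed by $\sigma$. Put
\[
  \alpha=t_0-t_1,\qquad \beta=t_2-t_3,\qquad \kappa=t_0/t_1+t_1/t_0,
\]
and note that $|\alpha|^2=2-\kappa$. Equation \eqref{c} becomes
\begin{equation}\label{B1}
  D=t_0t_1(\alpha+m\beta).
\end{equation}
The difference of $(E_{00})$ and $(E_{11})$ is
$(1-d^2)\alpha+(a^2-b^2)\beta=\kappa D/(t_0t_1)$. By \eqref{B1} this says
\begin{equation}\label{B2}
  (1-d^2-\kappa)\,\alpha+(a^2-b^2-\kappa m)\,\beta=0 .
\end{equation}

By \eqref{B1}, $\alpha$ and $\beta$ are not both zero. If $\beta=0$, the two
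equations give $D^2=2-\kappa=1+d^2$, which is too small. If $\alpha=0$, they give
$a^2-b^2=2m$. This is impossible, since $\sigma$ multiplies the left side by
$-1/d^2$ and fixes the right side. Thus $\alpha\beta\ne0$, and the two
coefficients in \eqref{B2} are both zero or both nonzero.

If both are zero, eliminating $\kappa$ gives $b/a-a/b=d-1/d$. The character values
$d,\,-1/d,\,b/a,\,-a/b$ of $X_1$ then all lie in $\{d,-1/d\}$, as required.

Suppose both are nonzero. Then $y=\beta/\alpha$ is real, and by \eqref{B1} so is
$t_0t_1\alpha$. Since $\bar\alpha=-\alpha/(t_0t_1)$ and
$\bar\beta=-\beta/(t_2t_3)$, this means that
\[
  t_0t_1=t_2t_3,\qquad (t_0t_1)^3=-1 .
\]
By \eqref{galT}, the eighth power of every Galois automorphism fixes each $t_j$,
so $t_j^{480}=1$. Let $\sigma$ act on the $480$th roots of unity as the $k$th
power. Then $t_1=t_0^{k^2}$, $t_3=t_2^{k^2}$ and $k^2\equiv1\pmod{24}$. The orders
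of $t_0$ and $t_2$ divide both $480$ and $6(k^2+1)$, so they divide $60$. Hence
$t_1/t_0$ and $t_3/t_2$ are fifth roots of unity, and they are primitive because
$\alpha\beta\neq0$. In particular $k^2\not\equiv1\pmod5$, so
$\sigma(\sqrt5)=-\sqrt5$. Moreover $\kappa^2+\kappa=1$, and each of $|\alpha|^2$
and $|\beta|^2$ is $\sqrt5\,\tau$ or $\sqrt5/\tau$. Therefore
\[
  D^2=(2-\kappa)(1+my)^2,\qquad |y|\in\{1,\tau,\tau^{-1}\}.
\]
Recall also that $\sigma(D^2)=f_1=D^2/d^2$.

\textbf{Case 1:} $|y|=1$. Then $\sigma$ fixes $1+my$, so
$d^2=(2-\kappa)/(3+\kappa)=1-\kappa$. The first coefficient in \eqref{B2}
vanishes, contrary to our assumption.

\textbf{Case 2:} $|y|=\tau^{\pm1}$. Since $t_0t_1=t_2t_3$ and
$|\alpha|\neq|\beta|$, the four $t_j$ are distinct. For a Galois automorphism
$\rho$, the root $\rho^2(t_0)$ is $t_0$ if $\rho$ fixes $\sqrt5$, and is $t_1$
otherwise. So \eqref{galT} shows that $K=\Q(\sqrt5)$, and $m=a\sigma(a)\in\Z$.

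Now $a$ divides $D$ and $m$, so it divides $\alpha$ by \eqref{B1}. Thus $a^2$
divides $2-\kappa$. Taking norms gives $m^2\mid5$, so $m=\pm1$. Then $1+my$ is a
unit, and so is $w=\sqrt5/D^2$. It follows that
\[
  \frac{1+d^2}{D^2}=\frac1{D^2}+\sigma\Bigl(\frac1{D^2}\Bigr)
  =\frac{w-\sigma(w)}{\sqrt5}\in\Z .
\]
This is impossible, because the left side lies strictly between $0$ and $1$.
\end{proof}

These propositions, together with Proposition \ref{rank2} and the factorization
theorem quoted in Section \ref{center}, give the following.

\begin{corollary}\label{even}
A modular category of rank $4$ with $|O|$ even is the Deligne product of a Galois
conjugate of $\Fib$ and a modular category of rank $2$.
\end{corollary}

\section{Rank 4 premodular categories}

We take the symmetric, modular and properly premodular categories in that order.
The finite groups with two or three conjugacy classes are $\Z/2\Z$, $\Z/3\Z$ and
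$\mathfrak{S}_3$. Those with four are listed in the next statement
\cite[Note A]{Bu}, which therefore follows from Deligne's theorem, as in \cite{B}.

\begin{proposition}\label{symmetric}
The fusion rules of a symmetric category of rank $4$ are those of $\Rep(G)$ for
one of the groups $\Z/4\Z$, $(\Z/2\Z)^2$, $D_{10}$, $\mathfrak{A}_4$.
\end{proposition}

For modular categories, Corollary \ref{even} leaves only the odd orbits. The first
of the two cases is a standard Egyptian fraction argument; compare \cite{BR}.

\begin{proposition}\label{odd}
Let $\C$ be modular of rank $4$. If $|O|=1$, then $\C$ is pointed. If $|O|=3$,
then $\C$ is a Galois conjugate of $\C(\fsl_2,9)_{ad}$.
\end{proposition}
\begin{proof}
\textbf{Case 1:} $|O|=1$. The $d_j$ are rational integers. Let $c=\max|d_j|$. Then
$f=D^2/c^2=\sum_j(d_j/c)^2$ is an integer, at most $4$. Suppose $f<4$. Then $f$ is
squarefree, so $d_j^2\mid fc^2$ gives $d_j\mid c$. Each term of the sum is
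therefore $1$ or at most $1/4$. There are between one and three terms of the
second kind, so $f$ is not an integer, a contradiction. Hence $f=4$, and every
$|d_j|$ equals $d_0=1$.

\textbf{Case 2:} $O=\{0,1,2\}$. The group $\Gamma$ is cyclic of order 3 and fixes
the label $3$. By \eqref{galS}, $\varphi_3=(1,\pm1,\pm1,m)$ with $m\in\Z$. So
$f_3=3+m^2$, and with $e=t_0+t_1+t_2$ equation $(E_{33})$ reads
\begin{equation}\label{33}
  e+m^2t_3=\pm m\sqrt{3+m^2}\;t_3^{-2}.
\end{equation}

We claim that $m=0$. By \eqref{galT}, $t_3^{24}=1$, and $\{t_0,t_1,t_2\}$ is an
orbit under the squares of the Galois automorphisms. If this orbit were a single
point, all the $t_j$ would lie in $\Q(\zeta_{24})$. That field has degree 8, so it
cannot contain the cubic field $K$. The orbit thus has three points. This means
that $t_0=u\zeta$, where $u^{24}=1$ and $\zeta$ has order $7$ or $9$.

If $\zeta$ has order $7$, then $e=u(\zeta+\zeta^2+\zeta^4)=u(-1\pm\sqrt{-7})/2$.
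By \eqref{33}, $m$ divides $e$, and $|e|^2=2$, so $m=\pm1$. But then \eqref{33}
gives $\sqrt{-7}\in\Q(\zeta_{24})$, which is false. So $\zeta$ has order $9$ and
$e=u(\zeta+\zeta^4+\zeta^7)=0$. Taking absolute values in \eqref{33} now gives
$m=0$.

For $j\in O$ put $z_j=\varphi_j(X_3)=\pm d_3/d_j$. We have $f_3=3$, and hence
$f_j=3z_j^2$. The multiplicities of the unit in $1$, $X_3$ and $X_3^3$ are $1$,
$0$ and some integer $N\ge0$. In terms of characters,
\[
  \sum_{j\in O}z_j^{-2}=2,\qquad \sum_{j\in O}z_j^{-1}=0,\qquad
  \sum_{j\in O}z_j=3N .
\]
So the $z_j$ are the roots of $z^3-3Nz^2+3N$, and $N\neq0$. The Galois group
permutes them cyclically, so the discriminant $81N^2(4N^2-3)$ is a square. The
only squares that differ by 3 are 1 and 4, so $N=1$.

The character $\FPdim$ has no zero, so it is not $\varphi_3$. After a Galois
conjugation we may assume that it is $\varphi_0$. Then $d_3=z_0$ is the largest
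root of the irreducible cubic $z^3-3z^2+3$, and $d_j=|z_0/z_j|$ for $j\in O$. This
determines $\varphi_0$ up to exchanging the labels 1 and 2. It then determines the
conjugates $\varphi_1$ and $\varphi_2$, and $\varphi_3$ by orthogonality. So only
one fusion ring has $|O|=3$, and it must be that of $\C(\fsl_2,9)_{ad}$. Section
\ref{examples} finishes the proof.
\end{proof}

If $\C$ is properly premodular of rank 4, then $\C'$ has rank 2 or 3. In rank 2,
its nontrivial simple object $g$ is invertible, and either fixes or exchanges the
two simple objects outside $\C'$. The fixed case can be treated together with rank
3. We show that the modularization is pointed, a strategy that Thornton used for
braided near-group categories \cite{T}.

\begin{proposition}\label{fixed}
Let $\C$ be properly premodular of rank $4$. If $\C'$ has rank $3$, then $\C$ has
the fusion rules of $\C(\fsl_3,6)_{ad}$. If $\C'$ has rank $2$ and $g$ fixes the
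simple objects outside $\C'$, then $\C$ has the fusion rules of
$\C(\fso_5,10)_{ad}$.
\end{proposition}
\begin{proof}
Let $V\in\C'$ and $X\notin\C'$ be simple. The product $VX$ has no summand in
$\C'$, so under either hypothesis it is a multiple of $X$. Comparing dimensions
and twists gives $d_V>0$ and $\theta_V=1$. Thus $\C'\simeq\Rep(G)$, where $G$ is
$\Z/2\Z$, $\Z/3\Z$ or $\mathfrak{S}_3$.

Let $F\colon\C\to\D$ be the modularization, and write $F(X)$ as $\mu$ times the
sum of an orbit of size $n$. Since $AX=|G|X$, equation \eqref{hom} gives
$\mu^2n=|G|$. It also shows that $F(X)$ shares no summand with the image of any
other simple object. As $|G|$ is squarefree, $\mu=1$ and $n=|G|$. So $G$ acts
freely on the nontrivial simple objects of $\D$, with two orbits if $|G|=2$ and
one orbit otherwise.

The action of $G$ preserves the $S$-matrix of $\D$, so it commutes with the Galois
action on labels. The only label fixed by $G$ is $0$, so the Galois action fixes
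$0$ as well. Hence \emph{the dimensions in $\D$ are rational integers}.

\textbf{Case 1:} one orbit. Let its objects have dimension $a$. Then $a^2$ divides
$1+|G|a^2$, so $a=\pm1$ and $\D$ is pointed. Thus $G$ acts faithfully by
automorphisms on a group of order $|G|+1$. This excludes $\mathfrak{S}_3$, because
$\Z/7\Z$ has abelian automorphism group. So $\C'$ has simple objects $1,g,g^2$,
all of which fix $X$, and $\FPdim(X)=3$. Therefore $X^2=1+g+g^2+2X$, and the fusion
rules are those of $\Rep(\mathfrak{A}_4)$.

\textbf{Case 2:} two orbits. Let their objects have dimensions $a$ and $b$, with
$a^2\le b^2$. Both squares divide $1+2a^2+2b^2$, so $a$ and $b$ are odd. The
positive integer $(1+2a^2+2b^2)/b^2$ is then congruent to 5 modulo 8, and it is at
most 5. So it equals 5, and $a^2=b^2=1$.

Thus $\D$ is pointed, with group $\langle h\rangle$ of order 5, and $G$ acts by
inversion. The two simple objects outside $\C'$ satisfy $F(X)=h+h^{-1}$ and
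$F(Y)=h^2+h^{-2}$. They are self-dual and fixed by $g$, so their squares contain
$1+g$. Applying $F$ gives $X^2=1+g+Y$, $Y^2=1+g+X$ and $XY=X+Y$. These are the
fusion rules of $\Rep(D_{10})$.
\end{proof}

The last case is the one in which \cite{B} depends on its indicator formula. We
use instead the standard fact that the braiding $c_{X,X}$ has trace $\theta_Xd_X$
\cite[Appendix E]{K}.

\begin{proposition}\label{exchanged}
Let $\C$ be a non-pointed premodular category of rank $4$ with simple objects
$1,g,X,gX$, of which exactly $1$ and $g$ lie in $\C'$. Then $\C$ has the fusion
rules of $\Fib\boxtimes\Rep(\Z/2\Z)$ or of $\C(\fsl_2,8)_{ad}$.
\end{proposition}
\begin{proof}
Write $XX^*=1+NX+M\,gX$, where $N+M\geq1$. If $X^*=gX$, then $N=M$. So if $NM=0$,
then $X$ is self-dual, and Proposition \ref{rank2} applies to $X$ or to $gX$. This
gives the first alternative. Assume now that $N,M\geq1$.

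Put $d=d_X$, $\theta=\theta_X$ and $\delta=\FPdim(X)$. Both $d_g$ and $\theta_g$
are $\pm1$, and $\theta_{gX}=\theta_g\theta$. The equations
\[
  d^2=1+(N+d_gM)d,\qquad \delta^2=1+(N+M)\delta
\]
show that $d$ and $\delta$ are units and that $\delta>2$. They also give
\[
  \Bigl(\frac{D^2}{\FPdim(\C)}\Bigr)^2=\Bigl(\frac{1+d^2}{1+\delta^2}\Bigr)^2
  =\frac{d^2}{\delta^2}\cdot\frac{(N+d_gM)^2+4}{(N+M)^2+4}.
\]
The last fraction must therefore be an integer, so $d_g=1$. In particular $d$ is
irrational and Galois conjugate to $\delta$.

The character $\varphi_X$ sends $g$ to $1$, so it sends $X$ to one of the roots
$d$ and $-1/d$ of $z^2=1+(N+M)z$. Since $X\notin\C'$, this root is $-1/d$. Thus
$S_{XX}=-1$, and \eqref{balancing} becomes
\[
  \theta+\theta^{-1}=-(N+\theta_gM)\,d .
\]
As $d$ has a conjugate larger than 2, both sides vanish. Hence $\theta_g=-1$,
$N=M$ and $\theta=\pm i$. The objects $X$ and $gX$ have different twists, so $X$
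is self-dual.

The square of $\theta c_{X,X}$ is the twist of $X\otimes X$. So $\theta c_{X,X}$
acts by $\pm1$ on the summand $1$, and its eigenvalues on the other summands are
among $\pm e^{\pm\pi i/4}$. Its trace is $\theta^2d=-d$, so
\[
  -d=\pm1+d\,(pe^{\pi i/4}+qe^{-\pi i/4})\qquad\text{for some }p,q\in\Z .
\]
The imaginary part gives $p=q$, and so $1+p\sqrt2=\mp1/d$. The quadratic
irrational $1+p\sqrt2$ has trace $2$, while $1/d=d-2N$ has trace $-2N$. Therefore
$N=1$.
\end{proof}

We can now assemble the classification.

\begin{theorem}[{\cite[Theorem 4.11]{B}}]\label{main}
A non-pointed premodular category $\C$ of rank $4$ satisfies exactly one of the
following.
\begin{enumerate}
\item It is symmetric, and Grothendieck equivalent to $\Rep(D_{10})$ or
$\Rep(\mathfrak{A}_4)$.
\item It is properly premodular, and Grothendieck equivalent to
$\C(\fsl_2,8)_{ad}$, $\C(\fsl_3,6)_{ad}$, $\C(\fso_5,10)_{ad}$ or
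$\Fib\boxtimes\Rep(\Z/2\Z)$. The last of these has the same fusion rules as
$\Fib\boxtimes\sVec$.
\item It is modular. Either it is a Galois conjugate of one of the categories
\[
  \C(\fsl_2,9)_{ad},\qquad \Fib\boxtimes\Fib,\qquad
  \Fib\boxtimes\Fib^{rev},\qquad \Fib\boxtimes\Sem
\]
of \cite{RSW}, where $\Sem$ may carry either spherical structure, or its
$S$-matrix is
\[
  \begin{pmatrix}
  1&-1&\bar\tau&\tau\\
  -1&1&-\tau&-\bar\tau\\
  \bar\tau&-\tau&-1&-1\\
  \tau&-\bar\tau&-1&-1
  \end{pmatrix}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{symmetric} gives (1), since its two abelian groups yield pointed
categories. Propositions \ref{fixed} and \ref{exchanged} give (2).

Let $\C$ be modular and not a Galois conjugate of $\C(\fsl_2,9)_{ad}$. By
Proposition \ref{odd} and Corollary \ref{even}, it is the product of a conjugate of
$\Fib$ and a modular category of rank 2. If the second factor is pointed, we obtain
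a conjugate of $\Fib\boxtimes\Sem$, because $\zeta_5$ and $i$ can be conjugated
independently. Otherwise the second factor is also a conjugate of $\Fib$, by
Proposition \ref{rank2}. Let $X$ and $Y$ generate the two factors. If $d_X=d_Y$, we
obtain a conjugate of $\Fib\boxtimes\Fib$ or $\Fib\boxtimes\Fib^{rev}$. If not, we
may take $d_X=\bar\tau$ and $d_Y=\tau$. The $S$-matrix in the order $1,XY,X,Y$ is
then the one displayed.
\end{proof}

\begin{remark}\label{corrections}
Theorem \ref{main} corrects the statement in \cite{B} in two places. First,
$\C(\fsl_2,6)_{ad}$ appears there in place of $\C(\fsl_3,6)_{ad}$. The former has
rank 3, and the datum found in \cite[Proposition 4.5]{B} belongs to the latter.
Second, the spherical structure on $\Sem$ with dimension $-1$ must be allowed. Its
$S$-matrix $\left(\begin{smallmatrix}1&-1\\-1&-1\end{smallmatrix}\right)$ is
discarded in the proof of \cite[Proposition 4.2]{B}. It does occur, however, and no
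Galois conjugation removes the sign, as the introduction of \cite{RSW} points out.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor categories
and modular functors}, Univ. Lecture Ser. 21, Amer. Math. Soc., 2001.

\bibitem{Br} A. Brugui\`eres, \emph{Cat\'egories pr\'emodulaires, modularisations
et invariants des vari\'et\'es de dimension 3}, Math. Ann. 316 (2000).

\bibitem{B} P. Bruillard, \emph{Rank 4 premodular categories}, arXiv:1204.4836.

\bibitem{BNRW} P. Bruillard, S.-H. Ng, E. C. Rowell and Z. Wang, \emph{On
classification of modular categories by rank}, Int. Math. Res. Not. (2016);
arXiv:1507.05139.

\bibitem{BR} P. Bruillard and E. C. Rowell, \emph{Modular categories, integrality
and Egyptian fractions}, Proc. Amer. Math. Soc. 140 (2012).

\bibitem{Bu} W. Burnside, \emph{Theory of groups of finite order}, 2nd ed.,
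Cambridge Univ. Press, 1911.

\bibitem{CG} A. Coste and T. Gannon, \emph{Remarks on Galois symmetry in rational
conformal field theories}, Phys. Lett. B 323 (1994).

\bibitem{De} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc. Math. J. 2 (2002).

\bibitem{DLN} C. Dong, X. Lin and S.-H. Ng, \emph{Congruence property in conformal
field theory}, Algebra Number Theory 9 (2015).

\bibitem{DPP} J. Dong, S. Palcoux and A. Plessis, \emph{Classifying Grothendieck
rings of pivotal fusion categories of rank four}, arXiv:2609.33272.

\bibitem{DS} J. Dong and A. Schopieray, \emph{Near-integral fusion},
arXiv:2407.15955.

\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, \emph{On braided
fusion categories I}, Selecta Math. 16 (2010).

\bibitem{EM} C. Edie-Michell and S. Morrison, \emph{A field guide to categories
with $A_n$ fusion rules}, arXiv:1710.07362.

\bibitem{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor
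categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories},
Ann. of Math. 162 (2005).

\bibitem{FK} J. Fr\"ohlich and T. Kerler, \emph{Quantum groups, quantum categories
and quantum field theory}, Lecture Notes in Math. 1542, Springer, 1993.

\bibitem{HR} S.-M. Hong and E. C. Rowell, \emph{On the classification of the
Grothendieck rings of non-self-dual modular categories}, J. Algebra 324 (2010).

\bibitem{K} A. Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann.
Physics 321 (2006).

\bibitem{M} M. M\"uger, \emph{On the structure of modular categories}, Proc. London
Math. Soc. 87 (2003).

\bibitem{NRW} S.-H. Ng, E. C. Rowell and X.-G. Wen, \emph{Classification of modular
data up to rank 12}, arXiv:2308.09670.

\bibitem{NS} S.-H. Ng and P. Schauenburg, \emph{Congruence subgroups and
generalized Frobenius--Schur indicators}, Comm. Math. Phys. 300 (2010).

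\bibitem{O2} V. Ostrik, \emph{Fusion categories of rank 2}, Math. Res. Lett. 10
(2003).

\bibitem{O3} V. Ostrik, \emph{Pre-modular categories of rank 3}, Mosc. Math. J. 8
(2008).

\bibitem{RSW} E. Rowell, R. Stong and Z. Wang, \emph{On classification of modular
tensor categories}, Comm. Math. Phys. 292 (2009); arXiv:0712.1377.

\bibitem{T} J. Thornton, \emph{On braided near-group categories}, arXiv:1102.4640.

\end{thebibliography}
\end{document}
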